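\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qtn}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{opr}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Coadjoint orbits and Casimirs of two-dimensional magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
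Throughout, $M$ is a closed connected oriented surface with an area form $\mu$. Functions, forms, and maps are $C^\infty$ unless we say otherwise. A {\it state\/} of an ideal incompressible conducting fluid on $M$ is a pair $(\beta,u)$. Here $\beta=i_B\mu$ is the closed $1$-form representing the magnetic field $B$, and $u$ is the velocity $1$-form, taken modulo exact forms. The states form the smooth dual of the Lie algebra of a semi-direct product, and a smooth solution of the equations of magnetohydrodynamics (MHD) stays on one coadjoint orbit~\cite{VD,AK}. Functions that are constant on the orbits are called {\it Casimirs}. In this article, we classify the orbits with a generic magnetic field. We also
{\it\bfseries (1)} show that the known Casimirs are incomplete in genus $\ge2$ and supply the missing ones, and
{\it\bfseries (2)} show that the existence of a complete system of Casimirs depends on whether ``generic'' refers to measure or to category.

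If $\beta=d\psi$ is exact, then the integrals $\int F(\psi)\,\mu$ and $\int F(\psi)\,du$ are Casimirs. They have been used in plasma physics since the 1980s~\cite{MH,HMRW}. The second family expresses the conservation of circulation along closed magnetic lines, see~\cite{TM}. For the Euler equation, where there is no magnetic field, the generic orbits were classified by Izosimov, Khesin, and Mousavi in terms of Reeb graphs~\cite{IKM,IK}. I.\,Kirillov then treated surfaces with boundary~\cite{Ki}. In three-dimensional MHD, Khesin, Peralta-Salas, and Yang proved that the sufficiently regular Casimirs are functions of two helicities~\cite{KPY}. We know of no earlier classification of orbits for two-dimensional MHD. The problem differs from that for the Euler equation in one essential respect. Vorticity is a function, whereas in positive genus a generic $\beta$ is not exact. Its leaves (=\,magnetic lines) then fill whole subsurfaces densely, and there is no Reeb graph.

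We call a closed form $\beta$ {\it simple\/} if it has at least one zero, its zeros are non-degenerate, and no leaf joins two different saddles. (Forms without zeros exist only on the torus, see Example~\ref{ex:no-zeros}.) The class $[\beta]\in H^1(M,\R)$ is the {\it flux}. Set
\[
   \cB(\beta)=\{df\wedge\beta\mid f\in\Omega^0\},\qquad H(\beta)=\Omega^2/\cB(\beta).
\]
The $2$-form $u\wedge\beta$ is the {\it cross-helicity density}. In short form, our results are as follows.

\begin{thm}\label{thm:intro}
Let $\beta$ be simple. Consider the states whose magnetic field is diffeomorphic to~$\beta$.
\begin{itemize}
\item[\sf (i)] Their orbits are classified by the classes of the area form and of the cross-helicity density in $H(\beta)$, up to the action of a finite group. If $\beta$ has no closed leaves, there is one more real parameter.
\item[\sf (ii)] If the flux is zero or rational, or if $M$ is a torus and the flux is Diophantine, then the classical Casimirs determine these two classes.
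\item[\sf (iii)] For almost every $\beta$, the two classes are determined by countably many Casimirs that come from invariant distributions of $B$. If $\beta$ has a minimal component of genus $\ge 2$, then infinitely many non-classical ones are needed.
\item[\sf (iv)] If $M$ has positive genus and $\beta$ is Baire generic, then no countable family of Borel Casimirs separates these orbits.
\end{itemize}
\end{thm}

\noindent
The precise statements are Theorems~\ref{thm:main}, \ref{thm:classical}, \ref{thm:typical}, \ref{thm:new}, and~\ref{thm:baire}. The diffeomorphism class of $\beta$ serves as the first invariant of an orbit. It belongs to the classical theory of measured foliations and involves neither $\mu$ nor $u$. For exact fields, we spell it out in Corollary~\ref{cl:reeb}.

Part {\sf (i)} reduces the non-linear problem to the cohomological equation $Bf=g$. The distributional obstructions to this equation in higher genus were discovered by Forni~\cite{Fo}. Fr\k{a}czek and Kim~\cite{FK} studied them on minimal components with saddle loops, and our Theorem~\ref{thm:typical} is close to their work. We need smooth solutions on the whole surface, and we derive them from a theorem of Marmi, Moussa, and Yoccoz~\cite{MMY}. That theorem is the only small-divisor result used without proof.

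{\sl \underline{Notation}.}
$\Omega^i$ is the Fr\'echet space of $i$-forms on $M$, and $Z^1\subset\Omega^1$ is the subspace of closed forms. The zero set of $\beta$ is $\Sigma$, and $\gamma_t$ is the flow of $B$. A {\it first integral\/} is a function $F$ with $BF=0$. We have $df\wedge\beta=(Bf)\mu$ and $u\wedge\beta=u(B)\mu$. For $\nu=g\mu$, the $1$-form $g\,dt$ along the leaves depends only on $\nu$ and $\beta$. It is denoted by $\nu/\beta$.

\section{Preliminaries on closed $1$-forms}\label{sect:prelim}

\subsection{The coadjoint action}
Let $\cD$ be either the group of orientation-preserving diffeomorphisms of $M$ or its identity component, and let $G\subset\cD$ be the stabiliser of $\mu$. Then $\g=\operatorname{Lie}G\simeq Z^1$, and its smooth dual is $\g^*=\Omega^1/d\Omega^0$. The group of MHD is $G\ltimes\g^*$, and the space of states is $\cP=Z^1\times\g^*$. The subgroup $G$ acts on $\cP$ by changes of variables, and $\alpha\in\g^*$ adds $\pm i_Bd\alpha$ to $u$, see~\cite[I.10]{AK}. If $d\alpha=k\mu$, then $i_Bd\alpha=k\beta$, and $k$ can be any function with zero mean. Set
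\[
  R^0(\beta)=d\Omega^0+\Bigl\{k\beta\ \Big|\ \int k\mu=0\Bigr\},\qquad
  R(\beta)=d\Omega^0+\Omega^0\beta=R^0(\beta)+\R\beta .
\]
Thus $(\beta,u_0)$ and $(\beta_1,u_1)$ lie on one orbit if and only if there is $\varphi\in G$ such that
\begin{equation}\label{eq:orbit}
   \varphi^*\beta_1=\beta\quad\text{and}\quad \varphi^*u_1-u_0\in R^0(\beta).
\end{equation}

Suppose that $\beta$ is a {\it Morse form}, i.e., its zeros are non-degenerate. Near a zero, the two coefficients of $\beta$ are local coordinates. By Hadamard's lemma, the map $u\mapsto u\wedge\beta$ has kernel $\Omega^0\beta$, and its image consists of all $2$-forms vanishing on $\Sigma$. In particular,
\begin{equation}\label{eq:division}
   u\in R(\beta)\ \Longleftrightarrow\ u\wedge\beta\in\cB(\beta).
\end{equation}

\subsection{The leaves}
In the rest of this section, $\beta$ is simple. Its zeros are centres and saddles. Near a saddle, there are coordinates in which $\beta=\pm d(xy)$ and $B=aY$, where $a>0$ and $Y=x\partial_x-y\partial_y$. The four half-axes are the {\it separatrices}. A leaf that tends to the same saddle in both directions is a {\it loop}. The two ends of a loop bound a quadrant, and we call the side of the loop containing this quadrant the {\it inner side}. Since $\beta$ has a primitive near the loop, the nearby leaves on the inner side are closed. If a saddle has two loops, then the nearby leaves on the outer side follow both loops and are closed as well.

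Let $L$ be the union of all zeros and loops. By Maier's theorem~\cite{Ma,Le}, $M\setminus L$ has finitely many connected components, and they are of two kinds:
\begin{itemize}
\item {\it cylinders}, i.e., open annuli filled with closed leaves;
\item {\it minimal components\/} $W$, in which every half-leaf that does not tend to a saddle is dense.
\end{itemize}
A continuous first integral on a minimal component $W$ is constant. The set $\overline W\setminus W$ is non-empty. It consists of saddles having at most one loop, together with their loops.

\subsection{The cohomological equation}
We describe $\cB(\beta)$, i.e., the functions $g$ for which
\begin{equation}\label{eq:coh}
    Bf=g
\end{equation}
has a solution. The following observation is used several times.

\smallskip
$(\ast)$ {\it Suppose that a function equals $F_q(xy)$ in the $q$-th quadrant, where $F_1,\dots,F_4$ are smooth and have the same Taylor series at $0$. Then it is smooth.}

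\smallskip
Fix a small square $\max(|x|,|y|)\le\varepsilon$ at a saddle and choose a quadrant. The {\it passage integral\/} of $g$ is the integral of $g\,dt$ over the arc $|xy|=s$ in this part of the square, regarded as a function of $s>0$. The next lemma is well known, and we recall its short proof.

\begin{lm}[cf.~\cite{GS,CV}]\label{lm:saddle}
The following conditions are equivalent:
\begin{itemize}
\item[\sf (i)] equation \eqref{eq:coh} has a solution near the saddle;
\item[\sf (ii)] the Taylor series of $g/a$ contains no monomials $(xy)^n$, $n\ge0$;
\item[\sf (iii)] the passage integral is smooth up to $s=0$.
\end{itemize}
\end{lm}
\begin{proof}
First, let $g_0$ be flat at the origin and compactly supported. Write $g_0=g_1+g_2$, where both summands are flat, $g_1$ is supported in $\{|y|\le2|x|\}$, and $g_2$ in $\{|x|\le 2|y|\}$. Every derivative of $g_1$ is $O(|x|^N)$ for all $N$, and every derivative of $g_2$ is $O(|y|^N)$. Hence
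\[
  f=\int_{-\infty}^0g_1(e^tx,e^{-t}y)\,dt-\int_0^\infty g_2(e^tx,e^{-t}y)\,dt
\]
is smooth, and $Yf=g_0$. Since $Y(x^iy^j)=(i-j)x^iy^j$, Borel's lemma now shows that $g/a=Yf_0+\kappa(xy)$ near the origin, with smooth $f_0$ and $\kappa$. Conditions {\sf (i)} and {\sf (ii)} both mean that $\kappa$ is flat at $0$. The passage integral is the sum of $\kappa(\pm s)\log(\varepsilon^2/s)$ and a smooth function, so {\sf (iii)} means the same.
\end{proof}

\begin{lm}\label{lm:reduce}
Suppose that $\oint_Cg\,dt=0$ for all closed leaves $C$, and that \eqref{eq:coh} is solvable near each saddle without loops. Then, for some $f\in\Omega^0$, the function $g-Bf$ has compact support in the union of the minimal components.
\end{lm}
\begin{proof}
The hypotheses are preserved if we replace $g$ with $g-Bf$. We do this three times.

\textbullet\ At a saddle with a loop, the integral of $g$ over an inner closed leaf is a passage integral plus a smooth function of $s$. It vanishes, so Lemma~\ref{lm:saddle} gives a local solution. Near a centre, choose coordinates in which $B=a\partial_\theta$, where $\theta$ is the polar angle and $a$ does not vanish. As $g/a$ has zero mean on the circles, $f(z)=\frac1{2\pi}\int_0^{2\pi}\theta\cdot(g/a)(e^{i\theta}z)\,d\theta$ is a local solution. Using cut-off functions, we may thus assume that $g=0$ near $\Sigma$.

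\textbullet\ Let $\ell$ be a loop. We may assume that it leaves along the positive $x$-axis and returns along the positive $y$-axis. Let $p_\ell(s)$ be the integral of $g$ over the arc of the level $xy=s$ that follows $\ell$. It is smooth near $s=0$ and vanishes for $s>0$. Near the saddle, put $f=p_\ell(xy)$ in the second quadrant and $f=0$ in the other three. This is a smooth first integral by~$(\ast)$. Extend it to a thin strip around $\ell$ by integrating $g$. We start with the value $0$ and arrive with the value $p_\ell(s)$, so the extension is single-valued.

Suppose that the saddle has a second loop $\ell'$. Then $p_\ell+p_{\ell'}=0$, because both terms vanish for $s>0$ and the sum is an integral over a closed leaf for $s<0$. Along $\ell'$, we start with $p_\ell(s)$ and arrive with $0$, which again agrees with $f$. Hence \eqref{eq:coh} is solvable near $L$, and we may assume that $g=0$ near $L$.

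\textbullet\ Now the restriction of $g$ to a cylinder has compact support. Integrate it starting from a transversal that meets each leaf once. This gives a solution with compact support in the cylinder, which we subtract.
\end{proof}

\begin{prop}\label{prop:criterion}
Equation \eqref{eq:coh} has a solution $f\in\Omega^0$ if and only if
\begin{itemize}
\item[\sf (a)] $\oint_Cg\,dt=0$ for every closed leaf $C$, and
\item[\sf (b)] it has a smooth solution on every minimal component $W$.
\end{itemize}
In {\sf (b)}, nothing is required near $\overline W\setminus W$.
\end{prop}
\begin{proof}
Only the sufficiency needs a proof. A punctured neighbourhood of a saddle without loops lies in some $W$. There, the passage integral is the difference of the values of a solution on two transversals to separatrices, and hence it is smooth. By Lemmas~\ref{lm:saddle} and~\ref{lm:reduce}, we may assume that $g$ has compact support in one minimal component $W$. Let $f$ be a solution on $W$. It is a first integral near $\overline W\setminus W$.

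Take a saddle in $\overline W$. Near each of its separatrices lying in $W$, we have $f=F(xy)$, where $F$ is smooth near $0$ and may depend on the separatrix. For adjacent separatrices, these functions agree on one side of $0$. If the saddle has no loops, then $f$ extends smoothly to it by~$(\ast)$.

If the saddle has one loop, then only two separatrices lie in $W$. Their functions also agree on the other side of $0$, since the leaves on that side run around the loop from one separatrix to the other. So $f=F(\psi)$ near the loop, where $\psi$ is a local primitive of $\beta$ and $F$ is one smooth function. Extend $f$ to the inner side by the same formula, and cut it off there by a function of $\psi$. Putting $f=0$ on the rest of $M$, we obtain a global solution.
\end{proof}

Let $I\subset W$ be a compact transversal, either a segment or a circle, with the coordinate defined by $\beta$. The first return map $T$ is an interval exchange. Its intervals $I_\alpha$ are separated by the points whose orbits meet a saddle or an endpoint of $I$ before returning to the interior of $I$. Let $\Phi_g(x)$ be the integral of $g\,dt$ along the leaf from $x$ to $T(x)$.

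\begin{lm}\label{lm:transversal}
If $\Phi_g=\xi\circ T-\xi$ on all $I_\alpha$ for a smooth function $\xi$ on $I$, then \eqref{eq:coh} has a smooth solution on $W$.
\end{lm}
\begin{proof}
Every point of $W$ has the form $\gamma_t(x)$ with $x$ in the interior of $I$. Each such presentation defines a smooth solution nearby, by the rule $f(\gamma_t(x))=\xi(x)+\int_0^tg(\gamma_r(x))\,dr$. By the hypothesis, two such local solutions agree on every leaf that avoids the saddles and the endpoints of $I$. Only finitely many leaves are excluded, so they agree everywhere by continuity.
\end{proof}

\section{States and their invariants}\label{sect:main}

\noindent
In this section, $\beta$ is simple, except in Lemma~\ref{lm:moser}. Let $S(\beta)$ be the stabiliser of $\beta$ in $\cD$.

\begin{opr}
An element of $S(\beta)$ is {\it inert\/} if it fixes every zero and every separatrix.
\end{opr}

\noindent
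The inert elements form a normal subgroup of finite index. Let $\Gamma(\beta)$ be the quotient group. The proof below writes an inert map as a shift along the orbits, a device studied in~\cite{Mak}.

\begin{lm}\label{lm:inert}
Let $\sigma\in S(\beta)$ be inert.
\begin{itemize}
\item[\sf (i)] $\sigma$ acts trivially on $H(\beta)$. Hence $S(\beta)$ acts on $H(\beta)$ through the finite group $\Gamma(\beta)$.
\item[\sf (ii)] If $\sigma^*\mu=\mu$ and $\beta$ has no closed leaves, then $\sigma=\gamma_\tau$ for some $\tau\in\R$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf (i)} For $\nu=g\mu$, we apply Proposition~\ref{prop:criterion} to $\sigma^*\nu-\nu$. An end of a cylinder adjoins either a centre or a quadrant of a saddle. Hence $\sigma$ preserves each cylinder, each of its ends, and a primitive of $\beta$ on it. So $\sigma$ maps every closed leaf to itself, preserving its orientation. This gives {\sf (a)}.

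Let $W$ be a minimal component. Choose $x_0\in W$ on a separatrix. Then $\sigma(x_0)$ lies on the same separatrix, and $\sigma$ preserves the primitive of $\beta$ that is defined along this separatrix and vanishes on it. Therefore $\sigma(x)=\gamma_{\tau(x)}(x)$ for $x$ in a neighbourhood of $x_0$, with smooth $\tau$. Every leaf in $W$ meets this neighbourhood, so $\sigma$ preserves every such leaf. As these leaves are not closed, $\tau$ is uniquely defined on all of $W$. The field $\sigma_*B$ is a positive multiple of $B$. Hence $\sigma(\gamma_t(x))=\gamma_{\vartheta(t,x)}(\sigma(x))$ with smooth $\vartheta$, and
\begin{equation}\label{eq:tau}
   \tau(\gamma_t(x))=\tau(x)+\vartheta(t,x)-t .
\end{equation}
Thus $\tau$ is smooth on $W$. The function $f(x)=\int_0^{\tau(x)}g(\gamma_t(x))\,dt$ is the integral of $\nu/\beta$ from $x$ to $\sigma(x)$. Its differential along the leaves is $(\sigma^*\nu-\nu)/\beta$, which gives {\sf (b)}.

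{\sf (ii)} Here there are no centres and no loops, so $M\setminus\Sigma$ is a minimal component. Since $\sigma_*B=B$, we have $\vartheta(t,x)=t$. By \eqref{eq:tau}, $\tau$ is a first integral and hence a constant.
\end{proof}

\begin{lm}\label{lm:scalar}
If $\beta$ has a closed leaf, then $R^0(\beta)=R(\beta)$. Otherwise, $K\beta\in R^0(\beta)$ only if $\int K\mu=0$.
\end{lm}
\begin{proof}
For the first claim, it suffices to find $F\in\Omega^0$ with $dF=m\beta$ and $\int m\mu=\int\mu$. Indeed, then $\beta=dF+(1-m)\beta\in R^0(\beta)$. Up to scaling, we only need $\int m\mu\ne0$. If there is a centre, let $F$ be a non-constant monotone function of the local primitive, constant outside a small disc. If there is no centre, then a cylinder ends at a loop. The period $\Theta(\psi)$ of its closed orbits is then unbounded, hence not constant. So there is a function $F(\psi)$ with compact support in the cylinder such that $\int m\mu=\int F'\Theta\,d\psi\neq 0$.

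If there are no closed leaves and $K\beta=df+k\beta$, then $f$ is a first integral. Hence $f$ is constant and $K=k$.
\end{proof}

The next step is Moser's path method~\cite{Mo}, carried out along the leaves.

\begin{lm}\label{lm:moser}
Let $\beta$ be any closed $1$-form. Let $\mu'=\mu+dj\wedge\beta$ be a positive area form, and let $u'=u+df+k\beta$. Set
\begin{equation}\label{eq:delta}
   \delta=\frac12\int k\,(\mu+\mu')-\frac12\int j\,(du+du').
\end{equation}
There is an isotopy $\rho_t$, generated by multiples of $B$, such that $\rho_1^*\beta=\beta$, $\rho_1^*\mu'=\mu$, and $\rho_1^*u'-u\in K\beta+d\Omega^0$, where $\int K\mu=\delta$.
\end{lm}
\begin{proof}
Put $\mu_t=(1-t)\mu+t\mu'$ and $v_t=(1-t)u+tu'$, and write $dv_t=w_t\mu_t$. Define $X_t$ by $i_{X_t}\mu_t=-j\beta$, and let $\rho_t$ be its flow. As $X_t$ is a multiple of $B$, we have $\rho_t^*\beta=\beta$. Cartan's formula gives $\rho_t^*\mu_t=\mu$ and
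\[
   \frac{d}{dt}\,\rho_t^*v_t=\rho_t^*\bigl(df+d(v_t(X_t))+(k-jw_t)\beta\bigr).
\]
So we can take $K=\int_0^1\rho_t^*(k-jw_t)\,dt$. Then
\[
  \int K\mu=\int_0^1\Bigl(\int k\mu_t-\int j\,dv_t\Bigr)dt=\delta .\qedhere
\]
\end{proof}

A {\it marking\/} of a state $(\beta_1,u_1)$ is an element $h\in\cD$ with $h^*\beta_1=\beta$. It need not preserve the area. We can now give the classification.

\begin{thm}\label{thm:main}
Let $\beta$ be simple, and let $h$ be a marking of $(\beta_1,u_1)$. For a state $(\beta,u_0)$, the following conditions are equivalent.
\begin{itemize}
\item[\sf (i)] There is $\varphi\in G$ that satisfies \eqref{eq:orbit} and such that $\varphi^{-1}h$ is inert.
\item[\sf (ii)] We have $[h^*\mu]=[\mu]$ and $[h^*u_1\wedge\beta]=[u_0\wedge\beta]$ in $H(\beta)$. If $\beta$ has no closed leaves, then also $\delta=0$, where $\delta$ is given by \eqref{eq:delta} with $\mu'=h^*\mu$, $u=u_0$, and $u'=h^*u_1$.
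\end{itemize}
In particular, the two states lie on one orbit if and only if {\sf (ii)} holds for one of $|\Gamma(\beta)|$ markings that represent all markings modulo the inert maps.
\end{thm}
\begin{proof}
By \eqref{eq:division}, the two equalities in $H(\beta)$ say that $j,f,k$ as in Lemma~\ref{lm:moser} exist. If there are no closed leaves, then $j$ and $f$ are unique up to constants and $k$ is unique. So $\delta$ is well defined in that case. Whenever the two equalities hold, put $\varphi'=h\circ\rho_1$. Then $\varphi'\in G$, the map $\varphi'^{-1}h=\rho_1^{-1}$ is inert, and
\begin{equation}\label{eq:K}
  \varphi'^*\beta_1=\beta,\qquad \varphi'^*u_1-u_0\in K\beta+d\Omega^0,\qquad \int K\mu=\delta .
\end{equation}

{\sf (ii)}$\Rightarrow${\sf (i)}. If there is a closed leaf, then $K\beta\in R^0(\beta)$ by Lemma~\ref{lm:scalar}. If not, this holds because $\delta=0$. So we can take $\varphi=\varphi'$.

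{\sf (i)}$\Rightarrow${\sf (ii)}. Write $h=\varphi\circ\sigma$ with $\sigma$ inert. By Lemma~\ref{lm:inert}{\sf (i)},
\[
  [h^*\mu]=[\sigma^*\mu]=[\mu],\qquad
  [h^*u_1\wedge\beta]=[\varphi^*u_1\wedge\beta]=[u_0\wedge\beta].
\]
Suppose that there are no closed leaves. The map $\varphi^{-1}\varphi'$ is inert and preserves $\mu$, so it equals some $\gamma_\tau$. For any $v\in\Omega^1$ with $dv=w\mu$, we have $L_Bv=d(v(B))+w\beta$ and $\int w\mu=0$. Integrating in time, we get $\gamma_\tau^*v-v\in R^0(\beta)$. Therefore
\[
   \varphi'^*u_1=\gamma_\tau^*\varphi^*u_1\equiv\varphi^*u_1\equiv u_0 \pmod{R^0(\beta)} .
\]
Now \eqref{eq:K} and Lemma~\ref{lm:scalar} give $\delta=0$.

For the last assertion, note that any $\varphi$ satisfying \eqref{eq:orbit} is itself a marking.
\end{proof}

We record a consequence of \eqref{eq:division} and Lemma~\ref{lm:inert}{\sf (i)}.

\begin{cl}\label{cl:cosets}
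For a given orbit, the forms $u$ such that $(\beta,u)$ belongs to it lie in at most $|\Gamma(\beta)|$ cosets of $R(\beta)$.
\end{cl}

\begin{rmk}\label{rem:realise}
All conceivable values of the invariants occur. Let $\mu'$ be a positive area form with $\int\mu'=\int\mu$, and let $\nu$ be a $2$-form vanishing on $\Sigma$. Then $\nu=u\wedge\beta$ for some $u$, and $\mu'=h^*\mu$ for some $h\in\cD$ by~\cite{Mo}. The state $(h_*\beta,h_*u)$ has the invariants $[\mu']$ and $[\nu]$. Replacing $u$ with $u+t\beta$ keeps both classes and gives $\delta=t\int\mu$.
\end{rmk}

An {\it invariant distribution\/} is a continuous linear functional $D$ on $\Omega^2$ that vanishes on $\cB(\beta)$. It defines two functions of a marked state $(\beta_1,u_1,h)$:
\begin{equation}\label{eq:casimirs}
   \mathsf A_D=\langle D,h^*\mu\rangle,\qquad \mathsf C_D=\langle D,h^*u_1\wedge\beta\rangle .
\end{equation}
They are conserved along smooth solutions of MHD, provided that the fluid carries the marking along. A change of marking acts on them through $\Gamma(\beta)$. So the $\Gamma(\beta)$-invariant polynomials in these functions are single-valued Casimirs on the set of states with field diffeomorphic to $\beta$. These polynomials determine the functions \eqref{eq:casimirs} up to $\Gamma(\beta)$, and we call the latter Casimirs as well.

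\section{Reeb graphs and classical Casimirs}\label{sect:classical}

\noindent
Three kinds of invariant distributions are obvious:
\begin{itemize}
\item $\nu\mapsto\oint_C\nu/\beta$ for a closed leaf $C$. Here $\mathsf A_D$ is the period of the magnetic line, and $\mathsf C_D$ is the circulation of the velocity along it;
\item $\nu\mapsto\int_W\nu$ for a minimal component $W$. This gives the area of $W$ and the cross-helicity in $W$;
\item the invariant distributions supported in $\Sigma$.
\end{itemize}
We call these distributions and their Casimirs {\it classical}. They determine $\int F\mu$ and $\int F\,u\wedge\beta$ for every continuous first integral $F$. In particular, they determine the integrals mentioned in the Introduction.

A flux on the torus with periods $\lambda_1,\lambda_2$ is {\it Diophantine\/} if there are $c,N>0$ such that $|n_1\lambda_1+n_2\lambda_2|\ge c(|n_1|+|n_2|)^{-N}$ for all non-zero $(n_1,n_2)\in\Z^2$.

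\begin{thm}\label{thm:classical}
Let $\beta$ be simple. Suppose that the flux is a real multiple of an integral class (possibly zero), or that $M$ is a torus and the flux is Diophantine. Then $\nu\in\cB(\beta)$ if and only if\/ $\int_M\nu=0$ and $\oint_C\nu/\beta=0$ for all closed leaves $C$.
\end{thm}
\begin{proof}
The conditions are clearly necessary. If there are no minimal components, they are sufficient by Proposition~\ref{prop:criterion}. This covers the first case, since there the leaves lie in the fibres of a non-constant map to a line or a circle.

Let $M$ be a torus with Diophantine flux, and let $W$ be a minimal component. Closed leaves and loops have zero period. Hence they are null-homologous and bound discs. Being minimal, $W$ contains a closed transversal $I$. Its period $\lambda$ is non-zero, so $I$ does not lie in a disc. Therefore the loops in $\overline W$ bound discs on their inner sides, and $M$ is the union of $\overline W$ and these discs. The zeros inside each disc have total index $1$. By the Poincar\'e--Hopf formula, the number of saddles in $\overline W$ equals the number of discs. Thus each of these saddles has a loop. The discs contain no closed transversals, so $W$ is the only minimal component and every saddle of $\beta$ has a loop.

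By Lemma~\ref{lm:reduce}, we may assume that $\nu=g\mu$ has compact support in $W$. The leaves that pass a saddle on different sides of its incoming separatrix leave along the same outgoing one. Hence $T$ extends to a rotation $x\mapsto x+\omega$ of $I=\R/\lambda\Z$, and $\Phi_g$ is smooth on $I$. Moreover, $\int_I\Phi_g\,\beta=\pm\int_M\nu=0$.

A leaf segment from $x$ to $T(x)$, closed up by an arc of $I$, is a cycle with period $\pm\omega$ modulo $\lambda$. Its intersection number with $I$ is $\pm1$. So $\lambda$ and $\omega$ generate the group of periods, and $\omega/\lambda$ is Diophantine. Fourier series now give a smooth $\xi$ with $\Phi_g=\xi\circ T-\xi$. It remains to apply Lemma~\ref{lm:transversal} and Proposition~\ref{prop:criterion}.
\end{proof}

In these cases $\beta$ has closed leaves, so $\delta$ does not appear. Marked orbits are therefore classified by the periods of the closed magnetic lines, the circulations along them, and the total cross-helicity.

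The {\it Reeb graph\/} of a Morse function $\psi$ is the space of connected components of its levels. It carries the function $\psi$ and the push-forward of the measure $\mu$.

\begin{cl}\label{cl:reeb}
Let $G$ be the full group of area-preserving diffeomorphisms. Let each of $\psi_0,\psi_1$ be a Morse function with zero mean and distinct critical values. The states $(d\psi_0,u_0)$ and $(d\psi_1,u_1)$ lie on one orbit if and only if there is an isomorphism of the Reeb graphs that preserves the function, the measure, and the circulation $C\mapsto\oint_Cu_i$.
\end{cl}
\begin{proof}
The necessity follows from \eqref{eq:orbit}. Conversely, by~\cite[Section\,3]{IKM}, an isomorphism that preserves the function and the measure is induced by some $h\in G$ with $\psi_1\circ h=\psi_0$. Then $h^*u_1-u_0$ has zero circulation along all closed leaves of $d\psi_0$. Now use Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main}.
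\end{proof}

\begin{ex}\label{ex:no-zeros}
Let $M=\R^2/\Z^2$ and $\mu=dx\wedge dy$, and let $\cD$ be the identity component. A closed form without zeros is isotopic to the constant form $\beta$ with the same flux. Suppose that this flux is Diophantine. By Fourier series, $\cB(\beta)$ consists of all $2$-forms with zero integral. Lemma~\ref{lm:moser} then moves every such state to one of the form $(\beta,u)$, and $u$ is congruent to its mean value modulo $R^0(\beta)$. An element of $G$ that fixes $\beta$ commutes with an irrational linear flow and is isotopic to the identity. Hence it is a translation. It follows that these orbits are parametrised by the mean value of $u$, which ranges over $\R^2$.
\end{ex}

\section{Typical fields and new Casimirs}\label{sect:typical}

\noindent
Near a Morse form, the zeros move continuously. So the periods define a local map to $H^1(M,\Sigma;\R)$. A property holds for {\it almost every\/} Morse form if, locally, the periods of the forms that violate it lie in a Lebesgue null set. We say that $\beta$ has {\it independent periods\/} if $\int_c\beta\ne0$ for all non-zero $c\in H_1(M,\Sigma;\Z)$. If $\Sigma\neq\varnothing$, such a form is simple. All its closed leaves are null-homologous.

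Interval exchanges of {\it Roth type\/} are defined in~\cite[1.3]{MMY}. They are minimal, and we use only the following result about them.

\begin{thm}[{\cite[Theorems A and B]{MMY}}]\label{thm:MMY}
Almost every irreducible interval exchange $T$ is of Roth type. If $T$ is of Roth type, $\Phi$ is smooth on each $\overline{I_\alpha}$, and $\int_I\Phi'=0$, then $\Phi=\Psi-\Psi\circ T+\chi$, where $\Psi$ is bounded and $\chi$ is constant on each $I_\alpha$.
\end{thm}

\noindent
We may take $\Psi$ to be Borel, by replacing it with $\limsup_n\sum_{i<n}(\Phi-\chi)\circ T^i$.

\begin{opr}
A simple form is of {\it Roth type\/} if each minimal component contains a transversal segment whose first return map is of Roth type.
\end{opr}

\noindent
Almost every Morse form with $\Sigma\ne\varnothing$ has independent periods and is of Roth type. This follows from Theorem~\ref{thm:MMY} and the standard fact that a full-measure property of interval exchanges holds, for suitable transversals, on all minimal components of almost every Morse form; see~\cite[Sections\,2,\,3]{Ra} or~\cite[Section\,2]{FU}. (Near a form with independent periods, the loops and the combinatorics of the return maps persist. The lengths of the intervals are then part of a system of period coordinates.)

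\begin{thm}\label{thm:typical}
If $\beta$ is of Roth type, then $\cB(\beta)$ is closed in $\Omega^2$. Consequently, there are invariant distributions $D_1,D_2,\dots$ such that the Casimirs $\mathsf A_{D_n}$ and $\mathsf C_{D_n}$ determine both classes in Theorem~\ref{thm:main}.
\end{thm}
\begin{proof}
Fix a minimal component $W$ and a segment $I\subset W$ with $T$ of Roth type. Put $\cE=\bigoplus_\alpha C^\infty(\overline{I_\alpha})$. For $0\le n\le\infty$, let $\cE_n$ be the space of all $\Phi\in\cE$ of the form $\xi\circ T-\xi$ with $\xi\in C^n(I)$.

\textbullet\ {\it $\cE_\infty$ is closed in $\cE$.} Let $n$ be finite. As in~\cite[3.4]{MMY}, we apply Theorem~\ref{thm:MMY} to a derivative. Suppose that $\int_I\Phi^{(n+2)}=0$, and write $\Phi^{(n+1)}=\Psi-\Psi\circ T+\chi$. Let $\xi\in C^n(I)$ be an $(n+1)$-fold primitive of $-\Psi$. Since $T$ is a translation on each $I_\alpha$, the function $\Phi-(\xi\circ T-\xi)$ is a polynomial of degree $\le n+1$ there. Thus $\cE_n$ has finite codimension in $\cE$. It is also a continuous linear image of the Fr\'echet space
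\[
  \{(\Phi,\xi)\in\cE\times C^n(I)\mid \Phi=\xi\circ T-\xi\}.
\]
By the open mapping theorem, $\cE_n$ is closed. As $T$ is minimal, a continuous $\xi$ is determined by $\Phi$ up to a constant. Hence $\cE_\infty=\bigcap_{n<\infty}\cE_n$ is closed.

\textbullet\ Let $E\subset\Omega^0$ consist of all $g$ such that \eqref{eq:coh} is solvable near every saddle. By Lemma~\ref{lm:saddle}{\sf (ii)}, $E$ is closed. We claim that {\it $g\mapsto\Phi_g$ is a continuous map $E\to\cE$.} Write $g=Bf_0+g_0$, where $g_0$ vanishes near the saddles. Then $\Phi_g=f_0\circ T-f_0+\Phi_{g_0}$. As $x$ tends to an end of $I_\alpha$, the leaf segment from $x$ to $T(x)$ converges to a finite chain of leaves and saddles. Its part outside a neighbourhood of the saddles depends smoothly on $x$, up to and including that end. So $\Phi_g\in\cE$. For each $x$ inside $I_\alpha$, the functional $g\mapsto\Phi_g(x)$ is continuous. The claim now follows from the closed graph theorem.

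\textbullet\ Let $g=\lim Bf_i$. Then $g\in E$, and $g$ satisfies condition {\sf (a)} of Proposition~\ref{prop:criterion}. Furthermore, $\Phi_g=\lim(f_i\circ T-f_i)\in\cE_\infty$. By Lemma~\ref{lm:transversal}, condition {\sf (b)} holds on $W$. As $W$ was arbitrary, $g\mu\in\cB(\beta)$.

Finally, by the Hahn--Banach theorem, the open sets $\{D\neq0\}$, where $D$ is an invariant distribution, cover $\Omega^2\setminus\cB(\beta)$. Countably many of them suffice.
\end{proof}

\begin{rmk}
For $u_0=u_1=0$, we have $\delta=0$. So Theorems~\ref{thm:main} and~\ref{thm:typical} also classify the area-preserving flows of Roth type with a given foliation, up to smooth area-preserving conjugacy. The invariants are the numbers $\mathsf A_D$, taken up to $\Gamma(\beta)$.
\end{rmk}

In higher genus, Forni's work~\cite{Fo} leads one to expect non-classical Casimirs. We now write down states that only such Casimirs can distinguish.

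Let $\beta$ have independent periods and a minimal component $W$ of genus $\ge2$. (An example is the real part of a holomorphic differential with simple zeros on a surface of genus $\ge 2$, if its periods are independent. A closed leaf would have a non-zero period for the imaginary part, which is impossible for a null-homologous curve. So $W=M\setminus\Sigma$.)

Choose a simple closed curve in $W$ that bounds a one-holed torus in $W$, and let $A\subset W$ be an open annulus around it. Then $W=W_+\cup W_-$, where $W_\pm$ are connected open sets of positive genus and $W_+\cap W_-=A$. The curve is null-homologous, so $\beta=d\psi$ on $A$. Let $\eta$ be a function on $W$ that equals $1$ on $W_+\setminus A$ and $0$ on $W_-\setminus A$, and such that $d\eta$ has compact support in $A$. For a real polynomial $P$, set
\[
   u_P=P(\psi)\,d\eta\in\Omega^1 .
\]

\begin{thm}\label{thm:new}
All classical distributions vanish on $u_P\wedge\beta$, but $u_P\wedge\beta\notin\cB(\beta)$ unless $P$ is constant. Hence, for any $u_0$, the states $(\beta,u_0+u_P)$ with $P(0)=0$ form an infinite-dimensional family on which all classical Casimirs are constant, and each orbit contains only finitely many of them.
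\end{thm}
\begin{proof}
The form $u_P\wedge\beta=P(\psi)\,d\eta\wedge d\psi$ is the differential of a $1$-form with compact support in $A\subset W$. This proves the first claim.

Suppose that $u_P\wedge\beta=df\wedge\beta$. Define
\[
   f_+=f+(1-\eta)P(\psi)\ \text{ on } W_+,\qquad f_-=f-\eta P(\psi)\ \text{ on } W_- ,
\]
where the added terms are extended by zero outside $A$. Both functions are first integrals, and $f_+-f_-=P(\psi)$ on $A$. If $F$ is a first integral on an open subset of $W$, then $dF=F'\beta$, and $F'$ is again a first integral. For $n>\deg P$, the $n$-th derivatives of $f_+$ and $f_-$ agree on $A$. They define a first integral on $W$, which must be constant. Therefore each $f_\pm$ is locally a polynomial in a local primitive of $\beta$.

The set $W_\pm$ has positive genus, so it contains a homologically non-trivial cycle. This cycle has a non-zero period $\lambda$. Continuing the polynomial along it, we see that the polynomial is invariant under the shift by $\lambda$. Hence $f_+$ and $f_-$ are constant, and so is $P$.

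By \eqref{eq:division}, the forms $u_0+u_P$ with $P(0)=0$ lie in distinct cosets of $R(\beta)$. Now apply Corollary~\ref{cl:cosets}.
\end{proof}

\noindent
In particular, finitely many invariant distributions added to the classical ones cannot separate the points of $H(\beta)$.

\section{On the Baire generic case}\label{sect:baire}

\noindent
Theorem~\ref{thm:main} needs no arithmetic hypothesis, whereas Theorem~\ref{thm:typical} does. This suggests the following.

\begin{qtn}
Are the orbits with a given simple magnetic field always separated by countably many Casimirs, perhaps discontinuous ones?
\end{qtn}

\noindent
On the sphere they are, by Theorem~\ref{thm:classical}. On every other surface, the answer is negative for most fields in the sense of category. Let $\cM\subset Z^1$ be the open set of Morse forms with at least one zero. The proof uses the familiar method of approximation by periodic systems.

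\begin{prop}\label{prop:not-closed}
If $M$ has positive genus, then there is a comeagre subset of $\cM$ on which $\beta$ is simple and $\cB(\beta)$ is not closed.
\end{prop}
\begin{proof}
Let $\cU_n$ be the set of $\beta\in\cM$ for which there are a compact annulus $A_n\subset M\setminus\Sigma$ with a non-separating core and a function $f_n$ supported inside $A_n$ such that
\[
   \max f_n=1,\qquad \|Bf_n\|_{C^n}<1/n .
\]
This set is open. Suppose that the flux of $\beta$ is rational and non-zero. Then a multiple of $\beta$ is the differential of a map $M\to\R/\Z$. A regular fibre of this map is not null-homologous, so it has a non-separating component. A bump function of the primitive near this component is a first integral. Hence $\beta\in\cU_n$, and $\cU_n$ is dense. The forms with independent periods are comeagre as well.

Let $\beta\in\bigcap_n\cU_n$ have independent periods. Consider the leaf through a maximum point of $f_n$. If it stayed in $A_n$, then the Poincar\'e--Bendixson theorem would give a closed leaf in $A_n$. As $A_n$ contains no zeros, this leaf would be parallel to the core. But closed leaves are null-homologous. So the leaf leaves $A_n$, and $f_n$ takes the values $0$ and $1$ on it. Therefore $\|f_n-F\|_{C^0}\ge1/2$ for every first integral $F$.

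On the other hand, $Bf_n\to0$ in $\Omega^0$. If the image of $B$ were closed, the open mapping theorem would give $f_n\to0$ in $\Omega^0/\ker B$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:baire}
Let $\beta$ be simple, and suppose that $\cB(\beta)$ is not closed. Then, for any countable family of Borel Casimirs $\cP\to\R$, there are uncountably many orbits with magnetic field $\beta$ on which all members of the family take the same values. In positive genus, this applies to a comeagre set of $\beta\in\cM$.
\end{thm}
\begin{proof}
Let $V$ be the closure of $R^0(\beta)$ in $\Omega^1$. If $V\subset R(\beta)$, then $R(\beta)=V+\R\beta$ is closed. By \eqref{eq:division}, $R(\beta)$ is the preimage of $\cB(\beta)$ under $u\mapsto u\wedge\beta$, and this map is an open surjection onto a closed subspace of $\Omega^2$. So $\cB(\beta)$ would be closed. Hence $R(\beta)\cap V$ is a proper subspace of $V$. It is an analytic set, so it has the Baire property and is meagre by Pettis's theorem~\cite[9.9,\,21.6]{Ke}. By Corollary~\ref{cl:cosets}, each orbit meets $\{\beta\}\times V$ in a meagre set.

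A Borel Casimir restricts to a Borel function on $V$ that is invariant under translations by the dense subspace $R^0(\beta)$. By the topological zero--one law~\cite[8.46]{Ke}, it is constant on a comeagre set. Countably many such functions are simultaneously constant on a comeagre set, and that set cannot be covered by countably many orbits. The last assertion is Proposition~\ref{prop:not-closed}.
\end{proof}

Thus, for a simple $\beta$, the closedness of $\cB(\beta)$ is exactly what decides whether countably many Casimirs can recover the invariants of Theorem~\ref{thm:main}. In genus $\ge2$, we do not know an arithmetic description of all forms with this property. Fields with degenerate zeros, or with leaves joining different saddles, are not treated here.

\begin{thebibliography}{HMRW}

\bibitem[AK]{AK} V.I.~Arnold and B.A.~Khesin. {\it Topological methods in hydrodynamics}. Springer, New York, 1998.

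\bibitem[CV]{CV} Y.~Colin de Verdi\`ere and J.~Vey. Le lemme de Morse isochore, {\it Topology\/} {\bf 18} (1979), 283--293.

\bibitem[Fo]{Fo} G.~Forni. Solutions of the cohomological equation for area-preserving flows on compact surfaces of higher genus, {\it Ann. of Math.} {\bf 146} (1997), 295--344.

\bibitem[FK]{FK} K.~Fr\k{a}czek and M.~Kim. Solving the cohomological equation for locally Hamiltonian flows, parts I and II, arXiv:2305.16884 and arXiv:2306.02340.

\bibitem[FU]{FU} K.~Fr\k{a}czek and C.~Ulcigrai. On the asymptotic growth of Birkhoff integrals for locally Hamiltonian flows and ergodicity of their extensions, arXiv:2112.05939.

\bibitem[GS]{GS} V.~Guillemin and D.~Schaeffer. On a certain class of Fuchsian partial differential equations, {\it Duke Math. J.} {\bf 44} (1977), 157--199.

\bibitem[HMRW]{HMRW} D.D.~Holm, J.E.~Marsden, T.~Ratiu, and A.~Weinstein. Nonlinear stability of fluid and plasma equilibria, {\it Phys. Rep.} {\bf 123} (1985), 1--116.

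\bibitem[IK]{IK} A.~Izosimov and B.~Khesin. Classification of Casimirs in 2D hydrodynamics, {\it Mosc. Math. J.} {\bf 17} (2017), 699--716.

\bibitem[IKM]{IKM} A.~Izosimov, B.~Khesin, and M.~Mousavi. Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics, {\it Ann. Inst. Fourier\/} {\bf 66} (2016), 2385--2433.

\bibitem[Ke]{Ke} A.S.~Kechris. {\it Classical descriptive set theory}. Springer, New York, 1995.

\bibitem[KPY]{KPY} B.~Khesin, D.~Peralta-Salas, and C.~Yang. A basis of Casimirs in 3D magnetohydrodynamics, arXiv:1901.04404.

\bibitem[Ki]{Ki} I.~Kirillov. Classification of coadjoint orbits for symplectomorphism groups of surfaces, arXiv:2011.11845.

\bibitem[Le]{Le} G.~Levitt. Feuilletages des surfaces, {\it Ann. Inst. Fourier\/} {\bf 32} (1982), 179--217.

\bibitem[Ma]{Ma} A.G.~Maier. Trajectories on closed orientable surfaces, {\it Mat. Sbornik\/} {\bf 12} (1943), 71--84.

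\bibitem[Mak]{Mak} S.~Maksymenko. Smooth shifts along trajectories of flows, {\it Topology Appl.} {\bf 130} (2003), 183--204.

\bibitem[MMY]{MMY} S.~Marmi, P.~Moussa, and J.-C.~Yoccoz. The cohomological equation for Roth-type interval exchange maps, {\it J. Amer. Math. Soc.} {\bf 18} (2005), 823--872.

\bibitem[MH]{MH} P.J.~Morrison and R.D.~Hazeltine. Hamiltonian formulation of reduced magnetohydrodynamics, {\it Phys. Fluids\/} {\bf 27} (1984), 886--897.

\bibitem[Mo]{Mo} J.~Moser. On the volume elements on a manifold, {\it Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

\bibitem[Ra]{Ra} D.~Ravotti. Quantitative mixing for locally Hamiltonian flows with saddle loops on compact surfaces, {\it Ann. Henri Poincar\'e\/} {\bf 18} (2017), 3815--3861.

\bibitem[TM]{TM} J.-L.~Thiffeault and P.J.~Morrison. Invariants and labels in Lie--Poisson systems, arXiv:chao-dyn/9804032.

\bibitem[VD]{VD} S.M.~Vishik and F.V.~Dolzhanskii. Analogs of the Euler--Lagrange equations and magnetohydrodynamics equations related to Lie groups, {\it Soviet Math. Dokl.} {\bf 19} (1978), 149--153.

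\end{thebibliography}
\end{document}
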